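\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\def\mc{\mathcal}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\inc{\mathcal{I}(\mathcal{P})}
\def\row{\operatorname{row}}
\def\Jopt{J_{\mathrm{opt}}}
\def\Jlin{J_{\mathrm{lin}}}
\def\Jpos{J_{\mathrm{pos}}}
\def\ftop{f_{\mathrm{top}}}

\title{\LARGE \bf A Converse Theorem for Poset-Causal Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear strategies are optimal in decentralized LQG control when information follows the partial order created by the dynamics. We prove the converse. For an arbitrary finite LQG team, with plant and noise fixed, an optimal linear strategy exists for every quadratic cost if and only if the team is partially nested. Linear strategies achieve the optimal \emph{value} for every cost if and only if the team is nested under at least one linear strategy, which a randomized rank test decides. In every other case they lose an unbounded factor. The proof determines the optimal nonlinear cost of every team in the limit of strong coupling: it is the value of an associated poset-causal problem. We also show that quadratic invariance is necessary for linear optimality in two state-space settings, the finite-horizon problem with stage costs and the infinite-horizon $\mc{H}_2$ problem with arbitrary communication delays.
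\end{abstract}

\section{Introduction}
Much of optimal decentralized control rests on one hypothesis: whoever is affected by a decision must know what the decision maker knew. Ho and Chu called this \emph{partial nestedness} and showed that it makes a linear strategy optimal in every LQG team \cite{HoChu}. Witsenhausen's example shows that some hypothesis is needed \cite{Wit}. For time-invariant systems the same idea appears as quadratic invariance \cite{RL,Rot} and, in the absence of communication delays, as poset-causality.

Shah and Parrilo used the poset to compute the $\mc{H}_2$-optimal state-feedback controller \cite{SPh2} and to explain its architecture through M\"obius inversion \cite{SP}. Later work treats delays \cite{LamLes} and, on certain graphs, output feedback \cite{TP,NL}. This theory assumes the order structure and then designs a linear controller. It does not say whether the order structure is a convenient special case or the actual boundary of the linear theory.

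We therefore ask: ``For a given plant, noise and information structure, when are linear strategies optimal for every quadratic cost? What can be achieved when they are not?'' Our contributions are the following.
\begin{itemize}
\item We classify all finite LQG teams, with no rank assumptions (Theorem~\ref{thm:main}). The Ho--Chu condition is necessary for a linear optimum to exist for every cost. A weaker condition, \emph{generic nestedness}, is necessary and sufficient for the linear and nonlinear infima to agree for every cost. Without it their ratio is unbounded.
\item We find the optimal nonlinear cost of every team in the limit of strong coupling (Theorem~\ref{thm:signal}). It is the value of a poset-causal problem.
\item We prove converses for state-space systems with noisy measurements, over finite and infinite horizons (Theorems~\ref{thm:stage} and~\ref{thm:lti}). Under state feedback, the resulting condition is the poset-causality assumed in \cite{SP}.
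\item We show that linear optimality for all costs is equivalent to convexity of the set of linear closed-loop maps (Corollary~\ref{cor:convex}).
\end{itemize}

The argument runs as follows. The dynamics order the agents by influence. Giving each agent all upstream information produces a relaxation whose closed-loop maps form a vector space. Nonlinear agents can nearly implement any large element of this space, because they can encode their information in small perturbations of their actions. The maps reached by linear agents are either dense in the space or confined to an algebraic hypersurface. In the second case a typical large target is far from all of them.

Several ingredients have a history. Relaxing a team to a nested one goes back to Chu \cite{Chu}, and its time-invariant analogue is the nearest quadratically invariant superset \cite{RM}. Encoding data in the fine structure of a noiselessly observed action is due to Bismut \cite{Bismut} and to Sandell and Athans \cite{SA}. Mitter and Sahai used quantization to obtain an unbounded gap in Witsenhausen's example \cite{MS}. One can often plant that example in a non-nested pattern if one is free to choose the plant and the noise; here both are given. Linear strategies are known to be optimal in some non-nested teams whose costs have a special form \cite{BB,Yuksel,AN}. Lessard and Lall proved that quadratic invariance is necessary for convexity under invertibility assumptions \cite{LL}, a statement about linear controllers only. We know of no earlier necessary and sufficient condition for linear optimality in general LQG teams.

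Section~\ref{sec:prelim} sets up the problem and Section~\ref{sec:ingredients} develops the tools. Section~\ref{sec:main} proves the classification. Section~\ref{sec:ss} turns to state-space systems, and Section~\ref{sec:youla} relates the results to convexity. The infinite-horizon proof is in the Appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{Posets}
A \emph{poset} $\mc{P}=(P,\preceq)$ is a set with a reflexive, antisymmetric and transitive relation. We say that $j$ is \emph{upstream} of $i$ if $j\preceq i$. The \emph{incidence algebra} $\inc$ consists of the block matrices $L$ with $L_{ij}=0$ unless $j\preceq i$. Block sizes are determined by the context.

\subsection{Control Theoretic Preliminaries}
\subsubsection{Teams}
We use the model of \cite{HoChu}. Let $\xi$ be a standard Gaussian vector in $\R^n$. Agents $1,\dots,s$ act in turn, with
\begin{equation}\label{eq:team}
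y_i=H_i\xi+\sum_{j<i}D_{ij}u_j,\qquad u_i=\gamma_i(y_i)\in\R^{m_i},\quad m_i\ge1 .
\end{equation}
The matrices $H_i$ and $D_{ij}$ are arbitrary. A controller that acts at several times counts as several agents, and memory or communication is expressed by repeating rows. Thus \eqref{eq:team} covers all finite-horizon LQG problems with a fixed linear information structure.

A \emph{strategy} is a tuple of Borel maps $\gamma_i$. It is \emph{linear} if $\gamma_i(y_i)=K_iy_i$. A \emph{cost} is specified by a weight $R\succ0$ and a target matrix $T$:
\begin{equation}\label{eq:cost}
J=\E\,(u-T\xi)^{\top}R\,(u-T\xi).
\end{equation}
Up to a constant, every quadratic form in $(\xi,u)$ that is strictly convex in $u$ gives such a cost. We write $\Jopt(T)$ and $\Jlin(T)$ for the infima over all strategies and over linear strategies, suppressing $R$.

\subsubsection{Nested information}
Call $j$ a \emph{parent} of $i$ if $D_{ij}\neq0$. The reflexive and transitive closure of this relation is a poset $\mc{P}$ on the agents.

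\begin{definition}
The team is \emph{nested under a strategy} if, whenever $j\preceq i$, any two values of $\xi$ that give the same $y_i$ also give the same $y_j$. It is \emph{partially nested} if it is nested under every strategy \cite{HoChu}. It is \emph{generically nested} if it is nested under at least one linear strategy.
\end{definition}

\begin{example}\label{ex:wit}
Witsenhausen's information structure is $y_1=\xi_1$, $y_2=\xi_2+u_1$, where $u_1$ stands for the state after the first control. Under no linear strategy does $y_2$ determine $y_1$, so this team is not generically nested.
\end{example}

\subsection{Notation}
The row space of $M$ is $\row(M)$, and $Q_i$ is the $i$th block row of $Q$. We put $|v|_R^2=v^\top Rv$ and $\langle X,Y\rangle_R=\operatorname{tr}X^\top RY$, with norm $\|\cdot\|_R$. The homogeneous part of highest degree of a nonzero polynomial $f$ is $\ftop$. The letter $\kappa$ denotes a positive constant that may change from line to line. Finally, $\nu$ is the total dimension of $y_1,\dots,y_s$.

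\section{Ingredients of the Characterization}\label{sec:ingredients}
We need three things:
\begin{itemize}
\item a poset-causal relaxation that bounds every strategy from below,
\item an algebraic description of what linear strategies can do,
\item a nonlinear strategy that nearly attains the relaxation.
\end{itemize}

\subsection{The Poset-Causal Relaxation}
Let $\eta_i=H_i\xi$ be the \emph{purified} observation of agent $i$, that is, what it would see if nobody acted \cite{BBN,SP}. Let $S_i=\sum_{j\preceq i}\row(H_j)$, and let $\Pi_i$ be the orthogonal projection onto $S_i$. With $H$ the stack of the $H_i$, define
\[
\mc{V}=\{LH: L\in\inc\}=\{Q:\row(Q_i)\subseteq S_i\text{ for all }i\},\qquad
\Jpos(T)=\min_{Q\in\mc{V}}\|Q-T\|_R^2 .
\]
The minimizer $Q^*=Q^*(T)$ is the orthogonal projection of $T$ onto $\mc{V}$. A linear strategy gives $u=Q\xi$ for some matrix $Q$, its \emph{closed-loop map}. Let $\mc{Q}$ be the set of these maps.

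\begin{lemma}\label{lem:relax}
Under any strategy, $y_i$ and $u_i$ are functions of $\Pi_i\xi$. In particular $\mc{Q}\subseteq\mc{V}$. Every strategy of finite cost satisfies
\begin{equation}\label{eq:pyth}
J=\Jpos(T)+\E\,|u-Q^*\xi|_R^2 .
\end{equation}
Hence $\Jpos(T)\le\Jopt(T)\le\Jlin(T)=\Jpos(T)+\inf_{Q\in\mc{Q}}\|Q-Q^*\|_R^2$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:team} by induction on $i$. A finite cost makes $u$ square integrable, so we may put $Q=\E[u\xi^\top]$. Since $(I-\Pi_i)\xi$ has mean zero and is independent of $u_i$, we have $Q_i=Q_i\Pi_i$, so $Q\in\mc{V}$. Now write $u-T\xi=(u-Q^*\xi)+(Q^*-T)\xi$. The cross term in \eqref{eq:cost} is $2\langle Q-Q^*,Q^*-T\rangle_R=0$.
\end{proof}

\subsection{Linear Strategies}
For $Q\in\mc{V}$ define
\[
M_i(Q)=H_i+\sum_{j<i}D_{ij}Q_j .
\]
The rows of $M_i(Q)$ lie in $S_i$, and $M_i(Q)$ does not depend on $Q_i$. If $u=Q\xi$, then $y_i=M_i(Q)\xi$. Choosing the gains one after another shows that
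\begin{equation}\label{eq:Qset}
\mc{Q}=\{Q\in\mc{V}:\row(Q_i)\subseteq\row(M_i(Q))\text{ for all }i\}.
\end{equation}
Call $Q\in\mc{V}$ \emph{revealing} if $\row(M_i(Q))=S_i$ for all $i$. By \eqref{eq:Qset}, every revealing map belongs to $\mc{Q}$.

\begin{lemma}\label{lem:nested}
\begin{enumerate}
\item The team is nested under a linear strategy if and only if the closed-loop map of that strategy is revealing.
\item The team is partially nested if and only if $\mc{Q}=\mc{V}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Nestedness means that $\row(M_j)\subseteq\row(M_i)$ whenever $j\preceq i$. This holds for a revealing map, because $S_j\subseteq S_i$. Conversely, assume it holds and let $j\preceq i$. In the identity $H_j=M_j-\sum_kD_{jk}K_kM_k$ only indices $k\preceq i$ contribute. So $\row(H_j)\subseteq\row(M_i)$, and the map is revealing.

2) Suppose the team is partially nested, and let $Q\in\mc{V}$. If $K_1,\dots,K_{i-1}$ produce $Q_1,\dots,Q_{i-1}$, then part 1 gives $\row(M_i(Q))=S_i$. So some $K_i$ produces $Q_i$, and by induction $Q\in\mc{Q}$.

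Now suppose $\mc{Q}=\mc{V}$. Since $Q_i$ can be varied without changing $M_i(Q)$, \eqref{eq:Qset} shows that every $Q\in\mc{V}$ is revealing. Fix any strategy and two points $\xi,\xi'$ that give the same $y_i$, and let $\delta=\xi-\xi'$. For each $j$ choose $Q_j$ with rows in $S_j$ and $Q_j\delta=u_j(\xi)-u_j(\xi')$. This is possible because the right side vanishes when $\Pi_j\delta=0$. Then $M_i(Q)\delta=0$, so $\Pi_i\delta=0$. By Lemma~\ref{lem:relax}, the two points give the same $y_j$ for all $j\preceq i$.
\end{proof}

\begin{lemma}\label{lem:poly}
If the team is generically nested, then the maps in $\mc{V}$ that are not revealing lie in the zero set of a nonzero polynomial on $\mc{V}$. Otherwise $\mc{Q}$ lies in the zero set of a nonzero polynomial on $\mc{V}$.
\end{lemma}
\begin{proof}
Let $g_i(Q)$ be the sum of the squares of the minors of $M_i(Q)$ of order $\dim S_i$, with $g_i=1$ if $S_i=0$. A map is revealing exactly when $g=\prod_ig_i$ does not vanish at it. With Lemma~\ref{lem:nested}, this proves the first claim.

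If the team is not generically nested, then $g\equiv0$, so $g_i\equiv0$ for some $i$. Thus the largest rank $r$ of $M_i$ on $\mc{V}$ is less than $\dim S_i$. Append the first row of $Q_i$ to $M_i(Q)$. By \eqref{eq:Qset}, all minors of order $r+1$ of the enlarged matrix vanish on $\mc{Q}$. They do not all vanish on $\mc{V}$. Indeed, take $Q$ with $\operatorname{rank}M_i(Q)=r$, and replace the first row of $Q_i$ by a vector of $S_i$ outside $\row(M_i(Q))$.
\end{proof}

\begin{lemma}\label{lem:far}
Let $f$ be a nonzero polynomial on a Euclidean space, and suppose $\ftop(X)\ne0$. There is $\kappa>0$ such that, for all large $\sigma$, the distance from $\sigma X$ to the zero set of $f$ is at least $\kappa\sigma$.
\end{lemma}
\begin{proof}
Choose a closed ball of radius $\kappa$ about $X$ on which $\ftop$ has no zero. On this ball $\sigma^{-\deg f}f(\sigma\,\cdot)$ converges uniformly to $\ftop$. So it has no zero there for large $\sigma$.
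\end{proof}

\begin{example}
In Example~\ref{ex:wit}, the space $\mc{V}$ consists of the maps $u_1=\alpha\xi_1$, $u_2=\beta\xi_1+g\xi_2$. The set $\mc{Q}$ is the surface $\beta=g\alpha$. Lemma~\ref{lem:far} applies to every target in $\mc{V}$ with $g\alpha\neq0$.
\end{example}

\subsection{Signaling along the Poset}
The substitution $u=\sigma\tilde u$ shows that $\sigma^{-2}\Jopt(\sigma T)$ is the optimal cost for the target $T$ when every $D_{ij}$ is replaced by $\sigma D_{ij}$. Large targets therefore describe strong coupling.

\begin{theorem}\label{thm:signal}
For every team and every cost, as $\sigma\to\infty$,
\[
\Jpos(T)\ \le\ \sigma^{-2}\Jopt(\sigma T)\ \le\ \Jpos(T)+O(\sigma^{-\theta}),\qquad \theta=\frac{1}{4\nu s+1}.
\]
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:relax}, since $\Jpos(\sigma T)=\sigma^2\Jpos(T)$. For the upper bound write $Q^*(T)=LH$ with $L\in\inc$, and let $0<\epsilon\le1$. The constants below do not depend on $\epsilon$ or $\sigma$.

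\emph{Messages.} Let $\phi$ clip each coordinate to $[-1/\epsilon,1/\epsilon]$ and then round it toward zero to a multiple of $\epsilon$. On scalars, $\phi$ takes at most $3\epsilon^{-2}$ values and satisfies
\begin{equation}\label{eq:quant}
|\phi(x)-x|\le\epsilon(1+x^2).
\end{equation}
Let $\Omega_i$ be the finite set of tuples $\omega=(\omega^j)_{j\preceq i}$ in which $\omega^j$ is a possible value of $\phi(\eta_j)$, allowing every coordinate to take every value of $\phi$. The \emph{intended message} of agent $i$ is $(\phi(\eta_j))_{j\preceq i}\in\Omega_i$.

\emph{Codebooks.} For each $i$ and $\omega\in\Omega_i$, draw $a_i(\omega)\in\R^{m_i}$ independently and uniformly from the cube of half-width $\epsilon$ centered at $\sum_{j\preceq i}L_{ij}\omega^j$. The \emph{constellation} of agent $i$ has one point $\sum_jD_{ij}a_j(\omega_j)$ for each choice of messages $\omega_j\in\Omega_j$ of its parents.

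Two different choices differ at some parent $j$. Since $D_{ij}\ne0$, some coordinate of the difference of the two points is a fixed nonzero multiple of one coordinate of $a_j(\omega_j)$, plus an independent term. So the two points are within distance $2\Delta$ with probability $O(\Delta/\epsilon)$. There are $O(\epsilon^{-4\nu s})$ pairs in all. Put $\Delta=\kappa\epsilon^{1/\theta}$ with $\kappa$ small. By the union bound, there are codebooks for which all such pairs are more than $2\Delta$ apart. Fix them.

\emph{The strategy.} Agent $i$ finds the constellation point $v$ for which $\sigma v$ is nearest to $y_i$, breaking ties in a fixed order. An agent without parents takes $v=0$. The point $v$ identifies a message for each parent. The agent then forms its own message $\omega_i$. Entry $i$ is $\phi(y_i-\sigma v)$. Entry $j\prec i$ is copied from the message of a fixed parent $k$ with $j\preceq k$. The agent applies $u_i=\sigma a_i(\omega_i)$.

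\emph{The cost.} Let $\mc{E}$ be the event that $|\eta_i|<\sigma\Delta$ for all $i$. On $\mc{E}$, induction on $i$ shows that every agent decodes correctly, obtains $y_i-\sigma v=\eta_i$, and forms its intended message. By \eqref{eq:quant},
\[
\E\big[\,|u/\sigma-LH\xi|^2\,1_{\mc{E}}\big]=O(\epsilon^2).
\]
Take $\epsilon=\sigma^{-\theta/2}$, so that $\sigma\Delta=\kappa\sqrt\sigma$. The probability that $\mc{E}$ fails is then exponentially small in $\sigma$, while $|u/\sigma|=O(1/\epsilon)$ always. Hence $\E|u/\sigma-Q^*(T)\xi|_R^2=O(\sigma^{-\theta})$. Now apply \eqref{eq:pyth} to the target $\sigma T$.
\end{proof}

\section{Characterization of Linear Optimality}\label{sec:main}
Lemmas~\ref{lem:relax} and~\ref{lem:far} and Theorem~\ref{thm:signal} combine into a criterion for a gap.

\begin{lemma}\label{lem:gap}
Suppose a nonzero polynomial $f$ on $\mc{V}$ vanishes on $\mc{Q}$, and $\ftop(Q^*(T))\ne0$. Then $\Jlin(\sigma T)-\Jopt(\sigma T)\ge\kappa\sigma^2$ for some $\kappa>0$ and all large $\sigma$.
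\end{lemma}
\begin{proof}
Since $Q^*(\sigma T)=\sigma Q^*(T)$, Lemmas~\ref{lem:relax} and~\ref{lem:far} give $\Jlin(\sigma T)\ge\sigma^2(\Jpos(T)+\kappa)$. Theorem~\ref{thm:signal} gives $\Jopt(\sigma T)=\sigma^2(\Jpos(T)+o(1))$.
\end{proof}

We can now state the main result. Its first case is the theorem of Ho and Chu, included for comparison.

\begin{theorem}\label{thm:main}
Fix a team \eqref{eq:team} and any weight $R\succ0$. Exactly one of the following cases occurs.
\begin{enumerate}
\item The team is partially nested. For every $T$, some linear strategy is optimal.
\item The team is generically nested but not partially nested. For every $T$ we have $\Jlin(T)=\Jopt(T)=\Jpos(T)$. A linear strategy attains this value for almost every $T$, but not for every $T$.
\item The team is not generically nested. For almost every $T$,
\[
\liminf_{\sigma\to\infty}\ \sigma^{-2}\big(\Jlin(\sigma T)-\Jopt(\sigma T)\big)>0 .
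\]
Moreover, for almost every $T\in\mc{V}$ and all large $\sigma$,
\[
\Jlin(\sigma T)\ge\kappa\sigma^2,\qquad \Jopt(\sigma T)=O(\sigma^{2-\theta}).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case $Q^*\in\mc{V}=\mc{Q}$ by Lemma~\ref{lem:nested}, and Lemma~\ref{lem:relax} applies.

The map $T\mapsto Q^*(T)$ is linear and onto $\mc{V}$. So the preimage of the zero set of a nonzero polynomial on $\mc{V}$ has measure zero.

In the second case $\mc{Q}$ is dense in $\mc{V}$ by Lemma~\ref{lem:poly}, so the three values agree by Lemma~\ref{lem:relax}. For almost every $T$ the map $Q^*(T)$ is revealing, hence belongs to $\mc{Q}$. By Lemma~\ref{lem:nested} there is a target $T\in\mc{V}\setminus\mc{Q}$. For this target the infimum is zero, and no linear strategy attains it.

In the third case Lemma~\ref{lem:poly} supplies a polynomial $f$, and Lemma~\ref{lem:gap} applies to almost every $T$. It also applies to almost every $T\in\mc{V}$. For these targets $\Jpos(T)=0$, so Theorem~\ref{thm:signal} gives the bound on $\Jopt$.
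\end{proof}

\begin{corollary}\label{cor:main}
An optimal linear strategy exists for every cost if and only if the team is partially nested. Furthermore, the following are equivalent:
\begin{enumerate}
\item $\Jlin=\Jopt$ for every cost;
\item there is a constant $\Gamma$ such that $\Jlin\le\Gamma\Jopt$ for every cost;
\item the team is generically nested.
\end{enumerate}
\end{corollary}

\begin{remarks}
1) Generic nestedness is easy to test. Draw the gains $K_i$ from a distribution with a density, and check whether $\operatorname{rank}M_i=\dim S_i$ for all $i$. The polynomial $g$ of Lemma~\ref{lem:poly} becomes a polynomial in the gains, which is nonzero exactly for generically nested teams. So the answer is correct with probability one.

2) The cost need not involve sensor noise. Let $x=X\xi$ be the variables on which the cost may depend, and suppose no nonzero linear combination of the purified observations is independent of $x$. Let $\Pi$ project onto $\sum_iS_i$. Then $X$ is injective on this space, so every $T\Pi$ has the form $T_0X\Pi$. Since $u$ depends only on $\Pi\xi$, the costs with targets $T$ and $T_0X$ differ by a constant. Thus the characterizations of existence and of equality in Corollary~\ref{cor:main} persist for costs that depend only on $(x,u)$.
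\end{remarks}

\begin{example}
Let $y_1=\xi_1$, $y_2=\xi_2$ and $y_3=(\xi_1+u_2,\ \xi_2+u_1)$, with scalar actions. Agent 3 is told neither $y_1$ nor $y_2$, and sees each action only through noise. Yet $\det M_3=1-K_1K_2$, so the team falls in the second case. No signaling scheme beats the linear infimum for any cost. If independent noise is added to $y_3$, then $\dim S_3=4$ and the team falls in the third case.
\end{example}

\begin{example}
Let $y_1=\xi\in\R^n$ and $y_2=u_1\in\R^{m_1}$, so that the first action is shared without noise. The team is in the second case if $m_1\ge n$, and in the third case if $m_1<n$.
\end{example}

\section{State-Space Systems}\label{sec:ss}
In this section sensors and actuators are scalar. Vector channels are handled by listing their components. We write $\lambda$ for the unit delay, and $G=\sum_{r\ge1}G[r]\lambda^r$ for the transfer matrix from $u$ to $y$.

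\subsection{Finite Horizon with Stage Costs}
The cost \eqref{eq:cost} may couple variables at different times. With noisy sensors, ordinary stage costs already force the converse. Consider
\[
x[t+1]=Ax[t]+Bu[t]+w[t],\qquad y[t]=Cx[t]+v[t].
\]
The vectors $x[0],w[t],v[t]$ are independent, centered and Gaussian. Assume that $x[0]$ has a positive definite covariance, that each $v[t]$ has covariance $V\succ0$, and that $C$ has full row rank. The matrix $A$ need not be stable. Actuator $i$ knows the present and past readings of the sensors in a set $\mc{N}_i$. Quadratic invariance means
\begin{equation}\label{eq:qi}
j\in\mc{N}_i\ \text{ and }\ G_{jk}\neq0\quad\Longrightarrow\quad\mc{N}_k\subseteq\mc{N}_i .
\end{equation}
A \emph{stage cost} is $\E\sum_{t=0}^N|\bar C_tx[t]+\bar D_tu[t]|^2$, where each $\bar D_t$ has full column rank.

\begin{theorem}\label{thm:stage}
We have $\Jlin=\Jopt$ for every horizon and every stage cost if and only if \eqref{eq:qi} holds.
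\end{theorem}
\begin{proof}
Under \eqref{eq:qi} the team is partially nested, and Theorem~\ref{thm:main} applies. Suppose instead that $u_k$ affects a sensor in $\mc{N}_i$, and that $h\in\mc{N}_k\setminus\mc{N}_i$. Let $N\ge1$ be the first time with $b:=G[N]_{\mc{N}_i,k}\ne0$. The purified outputs $\eta[0],\dots,\eta[N]$ have a positive definite joint covariance.

\emph{Two agents.} Freeze all inputs at zero except $u_k[0]$ and $u_i[N]$. Since $C$ has full row rank, there is a row vector $F$ with
\[
\E\big[Fx[0]\,\big|\,\eta_{\mc{N}_k}[0]\big]=\eta_h[0].
\]
Let $\Sigma\succ0$ be the conditional covariance of $\eta_{\mc{N}_i}[N]$ given $\eta_{\mc{N}_k}[0]$ and $\eta_{\mc{N}_i}[0],\dots,\eta_{\mc{N}_i}[N-1]$. Let $V_i$ be the principal submatrix of $V$ on $\mc{N}_i$. Choose $l\in\mc{N}_i$ with $(V_i\Sigma^{-1}b)_l\neq0$, let $C_l$ be row $l$ of $C$, and consider the cost
\begin{equation}\label{eq:two}
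\E\big(u_k[0]-\sigma Fx[0]\big)^2+\sigma^2\,\E\big(u_i[N]-C_lx[N]\big)^2 .
\end{equation}
Put $a_1=u_k[0]$ and $a_2=\sigma(y_l[N]-u_i[N])$. This change of variables preserves strategies and their linearity. It turns \eqref{eq:two} into $\E|a-\sigma T\xi|^2$, where $T\xi=(Fx[0],v_l[N])$.

For a map in the space $\mc{V}$ of this team, let $\alpha$ and $\beta$ be the coefficients of $\eta_h[0]$ in $a_1$ and $a_2$. Let $g$ be the row of coefficients of $\eta_{\mc{N}_i}[N]$ in $a_2$. The second agent receives $\eta_h[0]$ only through $y_{\mc{N}_i}[N]=\eta_{\mc{N}_i}[N]+ba_1$. So $f=(gb)\alpha-\beta$ vanishes on $\mc{Q}$.

The weight is the identity, so the components of $Q^*(T)\xi$ are conditional expectations. At $Q^*(T)$ we therefore have $\alpha=1$, and $g$ is row $l$ of $V_i\Sigma^{-1}$. Thus $\ftop(Q^*(T))\ne0$. By Lemma~\ref{lem:gap}, we can fix $\sigma$ so that the optimal and linear values of \eqref{eq:two} satisfy $j_{\rm opt}<j_{\rm lin}$.

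\emph{All agents.} Release the other inputs, and add $\Lambda$ times the sum of their mean squares to \eqref{eq:two}. This is a stage cost with $\Jopt\le j_{\rm opt}$. Suppose that $\Jlin=\Jopt$ for $\Lambda=1,2,\dots$. Then for each $\Lambda$ some linear strategy $u=\mathbf{K}y$ costs at most $(j_{\rm opt}+j_{\rm lin})/2$. Here boldface denotes block matrices indexed by time.

Write $u=\mathbf{Q}\eta$. The inputs are bounded in mean square, so the matrices $\mathbf{Q}$ are bounded. Pass to a convergent subsequence. Since $\mathbf{QG}$ is nilpotent, the gains $\mathbf{K}=(I+\mathbf{QG})^{-1}\mathbf{Q}$ converge too. The limit is a linear strategy that respects the information pattern and sets the penalized inputs to zero. Its cost \eqref{eq:two} is below $j_{\rm lin}$, a contradiction.
\end{proof}

\subsection{Infinite Horizon with Delays}
Let $w[t]$, $t\in\mathbb{Z}$, be standard Gaussian white noise, let $u[t]=0$ for $t<0$, and consider
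\[
y=Gu+\eta,\qquad \eta=Hw,\qquad z=P_{11}w+P_{12}u .
\]
All transfer matrices are stable and rational, and $G$ is strictly causal. We assume that $H$ has full row rank on the unit circle. A \emph{cost} is now a pair $(P_{11},P_{12})$, with
\[
J=\limsup_{N\to\infty}\frac1N\sum_{t=0}^{N-1}\E|z[t]|^2 .
\]
Actuator $i$ receives sensor $j$ with delay $c_{ij}\in\{0,1,\dots,\infty\}$. A strategy makes $u_i[t]$ a Borel function of the readings $y_j[\tau]$ with $0\le\tau\le t-c_{ij}$, and must satisfy $\sup_t\E|u[t]|^2<\infty$. Linear strategies may be time-varying.

Let $p_{jk}\in\{1,2,\dots,\infty\}$ be the first lag at which $G_{jk}$ is nonzero. The fastest route from sensor $l$ to actuator $i$ takes time
\[
c^*_{il}=\min\big(c_{ij_1}+p_{j_1k_1}+c_{k_1j_2}+\dots+p_{j_rk_r}+c_{k_rl}\big),
\]
where the minimum is over $r\ge0$ and all intermediate indices. Clearly
\begin{equation}\label{eq:tri}
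c^*_{il}\le c^*_{ij}+p_{jk}+c^*_{kl}.
\end{equation}
The equality $c^*=c$ holds exactly when $c$ itself satisfies \eqref{eq:tri}. This is quadratic invariance for delay patterns \cite{RCL}. It says that the team with agents $(t,i)$ receives every reading available upstream in its influence poset.

Let $\mc{V}$ now be the set of polynomial matrices $Q(\lambda)$ whose $(i,j)$ entry contains only powers $\lambda^r$ with $r\ge c^*_{ij}$. Put
\[
\Jpos(P_{11},P_{12})=\inf_{Q\in\mc{V}}\|P_{11}+P_{12}QH\|_{\mc{H}_2}^2 .
\]

\begin{theorem}\label{thm:lti}
\begin{enumerate}
\item For every cost, $\Jopt\ge\Jpos$, and
\[
\lim_{\sigma\to\infty}\sigma^{-2}\Jopt(\sigma P_{11},P_{12})=\Jpos(P_{11},P_{12}).
\]
\item If $c^*=c$, then for every cost $\Jopt$ equals the infimum over internally stabilizing linear time-invariant controllers.
\item If $c^*\ne c$, there is $T\in\mc{V}$ such that the output $z=u-\sigma T\eta$ gives $\Jlin\ge\kappa\sigma^2$ and $\Jopt=o(\sigma^2)$ for large $\sigma$.
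\end{enumerate}
\end{theorem}

The proof is in the Appendix. The second part is the familiar direction. The third shows that quadratic invariance is necessary even for linear controllers to be optimal within a constant factor.

\subsection{State Feedback}
Consider the discrete-time model of \cite{SP}: $x[t+1]=Ax[t]+Bu[t]+w[t]$ and $y=x$, with $A$ stable and scalar subsystems. We do not assume a poset. Subsystem $i$ reads $x_j$ for $j\in\mc{N}_i$, where $i\in\mc{N}_i$, and we assume $B_{ii}\ne0$.

\begin{corollary}
We have $\Jlin=\Jopt$ for every cost $(P_{11},P_{12})$ if and only if the relation ``$j\in\mc{N}_i$'' is transitive and $G\in\inc$. Here $\mc{P}$ is the poset obtained from this relation by merging subsystems that read each other. If $B$ is invertible, the condition $G\in\inc$ is equivalent to $A,B\in\inc$.
\end{corollary}
\begin{proof}
The matrix $H=\lambda(I-\lambda A)^{-1}$ is invertible on the unit circle. So Theorem~\ref{thm:lti} applies, and $c^*=c$ reduces to \eqref{eq:qi}. Taking $k=j$ in \eqref{eq:qi} gives transitivity, because $G_{jj}\neq0$. Taking $i=j$ gives $G\in\inc$. Conversely, these two properties imply \eqref{eq:qi}. Finally, $G\in\inc$ means that $A^rB\in\inc$ for all $r\ge0$, and $\inc$ is closed under products and inverses.
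\end{proof}

\section{Connections to the Youla Parameterization}\label{sec:youla}
Purified outputs and the Youla parameter turn poset-causal design into optimization over a subspace \cite{SP}. For a general finite team \eqref{eq:team}, that subspace is the convex relaxation of linear design.

\begin{proposition}\label{prop:hull}
The closed convex hull of $\mc{Q}$ is $\mc{V}$.
\end{proposition}
\begin{proof}
Let $\mc{C}$ be the closed convex hull. Let $S_i'\subseteq S_i$ be the span of the rows of all $M_i(Q)$ with $Q\in\mc{Q}$. Put $\mc{V}'=\{Q:\row(Q_i)\subseteq S_i'\text{ for all }i\}$. Then $\mc{C}\subseteq\mc{V}'$.

Fix $K_1,\dots,K_{i-1}$, set the gains after $i$ to zero, and multiply $K_i$ by an arbitrary real number. This traces a line in $\mc{Q}$ whose direction has the single nonzero block $K_iM_i(Q)$. A closed convex set that contains a line is invariant under translation along it. These directions span $\mc{V}'$, and $0\in\mc{C}$. So $\mc{C}=\mc{V}'$.

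The map $M_i$ is affine, so $\row(M_i(Q))\subseteq S_i'$ for all $Q\in\mc{C}=\mc{V}'$. Taking $Q=0$ gives $\row(H_i)\subseteq S_i'$. Taking only $Q_j$ nonzero then gives $S_j'\subseteq S_i'$ whenever $D_{ij}\neq0$. Hence $S_i'=S_i$.
\end{proof}

\begin{corollary}\label{cor:convex}
An optimal linear strategy exists for every cost if and only if $\mc{Q}$ is convex. The equality $\Jlin=\Jopt$ holds for every cost if and only if the closure of $\mc{Q}$ is convex.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:hull}, the closure of $\mc{Q}$ is convex exactly when $\mc{Q}$ is dense in $\mc{V}$. By Lemma~\ref{lem:poly}, this is generic nestedness. A dense convex subset of $\mc{V}$ is all of $\mc{V}$, so $\mc{Q}$ is convex exactly when $\mc{Q}=\mc{V}$. Now use Lemma~\ref{lem:nested} and Corollary~\ref{cor:main}.
\end{proof}

In this language, Theorem~\ref{thm:signal} says that nonlinear signaling reaches the convex hull of the linear design problem as the coupling grows.

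\section{Conclusions}
We asked when linear strategies are optimal for every quadratic cost. For finite LQG teams the answer is nestedness along the influence poset: under every strategy if the optimum is to be attained, and under a single linear strategy if only its value matters. For the two state-space models considered, the answer is quadratic invariance. The poset-causal problem also has a meaning when these conditions fail, since it gives the exact optimal cost under strong coupling.

These results concern the information structure, and they do not decide whether linear strategies are optimal for one given cost. The infinite-horizon theorem assumes a stable plant and nondegenerate noise, and it allows dynamic weights in the cost. We do not know the corresponding classification for weights that are both memoryless and time-invariant.

\appendix
We prove Theorem~\ref{thm:lti} in four steps. For a process $v$, write $\|v\|_{\rm av}^2=\limsup_N\frac1N\sum_{t=0}^{N-1}\E|v[t]|^2$.

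\subsection*{Step 1: the lower bound}
By induction on $t$, under any strategy $u_i[t]$ is a function of the variables $\eta_l[\tau]$ with $0\le\tau\le t-c^*_{il}$. Define
\[
U_t=\sum_{r\ge0}\E\big[u[t]\,w[t-r]^\top\big]\lambda^r ,
\]
and define $Z_t$ in the same way from $z[t]$. Since the noise is Gaussian, replacing $u_i[t]$ by its linear regression on those variables does not change $U_t$. Hence $U_t\in\mc{V}H$.

By Bessel's inequality, $\|Z_t\|_{\mc{H}_2}^2\le\E|z[t]|^2$, and the $U_t$ are bounded in $\mc{H}_2$. Also
\[
Z_t=P_{11}+\sum_{k\ge0}P_{12}[k]\lambda^kU_{t-k},
\]
where $U_t=0$ for $t<0$. Let $\bar U$ and $\bar Z$ be the averages over $0\le t<N$. The average of $U_{t-k}$ differs from $\bar U$ by $O(k/N)$, and $\sum_kk\|P_{12}[k]\|<\infty$. So $\bar Z=P_{11}+P_{12}\bar U+O(1/N)$ in $\mc{H}_2$, with $\bar U\in\mc{V}H$. By convexity, $\frac1N\sum_{t<N}\E|z[t]|^2\ge\|\bar Z\|_{\mc{H}_2}^2$. Letting $N\to\infty$ gives $J\ge\Jpos$.

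\subsection*{Step 2: the case $c^*=c$}
Let $Q\in\mc{V}$. By \eqref{eq:tri}, the controller
\[
K=(I+QG)^{-1}Q=\sum_{r\ge0}(-QG)^rQ
\]
respects the delays $c^*=c$. It has the stable Youla parameter $Q$, so it internally stabilizes the stable plant $G$. Its cost is $\|P_{11}+P_{12}QH\|_{\mc{H}_2}^2$. Together with Step 1, this proves part 2.

\subsection*{Step 3: signaling}
Fix $Q\in\mc{V}$, of degree at most $d$, and fix $0<\epsilon\le1$. We construct strategies such that
\begin{equation}\label{eq:track}
\limsup_{\sigma\to\infty}\|u/\sigma-Q\eta\|_{\rm av}=O(\epsilon),
\end{equation}
with a constant independent of $\epsilon$. This suffices for part 1. Indeed, for the cost $(\sigma P_{11},P_{12})$,
\[
\|z/\sigma\|_{\rm av}\le\|P_{11}+P_{12}QH\|_{\mc{H}_2}+\|P_{12}\|_{\mc{H}_\infty}\|u/\sigma-Q\eta\|_{\rm av},
\]
and the matching lower bound is Step 1.

\emph{Codebooks.} Use the quantizer $\phi$ of Theorem~\ref{thm:signal}. A message $\omega$ of actuator $i$ has one entry $\omega^{l,r}$, a value of $\phi$, for each pair $(l,r)$ with $c^*_{il}\le r\le d$. Choose real numbers $a_i(\omega)$ within $\epsilon$ of $\sum_{l,r}Q_{il}[r]\,\omega^{l,r}$. Do so in such a way that, for each sensor $j$, the sum
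\[
\sum_{k:\,p_{jk}<\infty}G_{jk}[p_{jk}]\,a_k(\omega_k)
\]
determines the messages $\omega_k$ in it. This excludes only finitely many hyperplanes. Choose $\Delta>0$ so that distinct sums are more than $2\Delta$ apart. The same separation then holds for sums over any subset of these $k$. None of these choices depends on $\sigma$.

\emph{Schedule.} Alternate active windows of length $\lceil\sigma\rceil$ with silent windows of length $\lceil\sqrt\sigma\rceil$. In a silent window $u=0$. In an active window $u_i[t]=\sigma a_i(\omega_i[t])$, with the message defined below. Consider an active window starting at $t_0$, and let $\rho_j[t]$ be the effect on sensor $j$ of all inputs before $t_0$. The inputs are $O(\sigma)$ and $G[r]$ decays exponentially. So $|\rho_j[t]|\le\epsilon$ throughout the window once $\sigma$ is large, whatever happened earlier.

\emph{Decoding.} We use decision feedback. The decoder of sensor $j$ starts afresh at $t_0$. At time $t$ it subtracts from $y_j[t]$ the effect of the inputs $u_k[\tau]$ with $t_0\le\tau<t-p_{jk}$, which it has already decoded. If those decisions were right, the remainder is
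\[
\sigma\sum_{k:\,t-p_{jk}\ge t_0}G_{jk}[p_{jk}]\,a_k\big(\omega_k[t-p_{jk}]\big)+\eta_j[t]+\rho_j[t].
\]
The decoder selects the nearest possible value of the first term. It outputs the corresponding messages and the residual $\hat\eta_j[t]$.

Let $\mc{E}$ be the event that $|\eta_j[t]|<\sigma\Delta-\epsilon$ for all $j$ and all $t$ in the window. On $\mc{E}$ every decision is right, and $\hat\eta_j=\eta_j+\rho_j$. By Chebyshev's inequality, $\mc{E}$ fails with probability $O(1/\sigma)$.

\emph{Messages.} At time $t$, actuator $i$ can run the decoder of sensor $j$ up to time $t-c_{ij}$. It fills entry $(l,r)$ of $\omega_i[t]$ as follows.
\begin{itemize}
\item If $t-r<t_0$, the entry is zero.
\item Otherwise, if $r\ge c_{il}$, the entry is $\phi(\hat\eta_l[t-r])$.
\item Otherwise $c^*_{il}<c_{il}$, so $c^*_{il}=e+c^*_{kl}$ with $e=c_{ij}+p_{jk}$ for some fixed $j,k$. The decoder of sensor $j$ has produced $\omega_k[t-e]$, and the actuator copies its entry $(l,r-e)$. This entry exists because $c^*_{kl}\le r-e\le d$.
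\end{itemize}
On $\mc{E}$, induction on $t$ shows that entry $(l,r)$ equals $\phi(\eta_l[t-r]+\rho_l[t-r])$ whenever $t-r\ge t_0$.

\emph{The error.} For active times $t\ge t_0+d$, \eqref{eq:quant} gives
\[
\E\big[\,|u[t]/\sigma-(Q\eta)[t]|^2\,1_{\mc{E}}\big]=O(\epsilon^2).
\]
The contribution of the complement of $\mc{E}$ tends to zero as $\sigma\to\infty$, uniformly in $t$. This is because $u/\sigma$ is bounded independently of $\sigma$, and $(Q\eta)[t]$ has a fixed Gaussian law. The remaining times form a fraction of all times that tends to zero, and each contributes a bounded amount. This proves \eqref{eq:track}.

\subsection*{Step 4: the case $c^*\ne c$}
Choose $(i,l)$ with $d:=c^*_{il}<c_{il}$. Write a linear strategy as $u=\mathbf{K}y$ and its closed loop as $u=\mathbf{Q}\eta$, with block lower triangular matrices indexed by times $t,\tau\ge0$. Then
\[
\mathbf{Q}=\sum_{r\ge0}(\mathbf{KG})^r\mathbf{K},\qquad \mathbf{K}=\sum_{r\ge0}(-\mathbf{QG})^r\mathbf{Q},
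\]
and each entry of either series is a finite sum. The first formula shows that $\mathbf{Q}_{kj}[t,\tau]=0$ when $t-\tau<c^*_{kj}$.

For every $\tau\ge0$, the information constraint gives $\mathbf{K}_{il}[\tau+d,\tau]=0$. By the second formula, this entry is a signed sum of products
\[
\mathbf{Q}_{k_0j_0}[t_0,\tau_0]\;G_{j_0k_1}[\tau_0-t_1]\;\mathbf{Q}_{k_1j_1}[t_1,\tau_1]\cdots\mathbf{Q}_{k_rj_r}[t_r,\tau_r],
\]
with $k_0=i$, $j_r=l$, $t_0=\tau+d$ and $\tau_r=\tau$. The lags of the factors add up to $d$. By \eqref{eq:tri}, their least possible lags add up to at least $d$. So in a nonzero product each factor has its least possible lag.

Moreover $t_q-\tau=c^*_{k_ql}$ for each $q$. The inequality $\ge$ follows by applying \eqref{eq:tri} to the factors from $\mathbf{Q}_{k_qj_q}$ onward. If it were strict, the earlier factors together with a fastest route from $l$ to $k_q$ would give a route from $l$ to $i$ shorter than $d$. Hence each pair $(k,j)$ that occurs does so only through the single entry
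\[
X_{kj}(\tau)=\mathbf{Q}_{kj}\big[\tau+c^*_{kl},\ \tau+c^*_{kl}-c^*_{kj}\big],
\]
whose two times lie in $[\tau,\tau+d]$.

Thus $f(X(\tau))=0$ for a polynomial $f$ that depends neither on $\tau$ nor on the strategy. It is nonzero, because its linear part is $X_{il}$. Choose $X^\circ$ with $\ftop(X^\circ)\ne0$. Set $T_{kj}=X^\circ_{kj}\lambda^{c^*_{kj}}$ for the pairs that occur, and $T_{kj}=0$ for the others. Then $T\in\mc{V}$. For $z=u-\sigma T\eta$ we have $\Jpos=0$, so part 1 gives $\Jopt=o(\sigma^2)$.

Since $H$ has full row rank on the unit circle, the spectral density of $\eta$ is at least $\alpha I$ for some $\alpha>0$. So the variance of a finite linear combination of the $\eta_j[t]$ is at least $\alpha$ times the sum of its squared coefficients. By Lemma~\ref{lem:far}, for large $\sigma$, every linear strategy and every $\tau\ge0$,
\[
\sum_{t=\tau}^{\tau+d}\E|z[t]|^2\ \ge\ \alpha\,|X(\tau)-\sigma X^\circ|^2\ \ge\ \alpha\kappa^2\sigma^2 .
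\]
Averaging over $\tau$ gives $\Jlin\ge\alpha\kappa^2\sigma^2/(d+1)$. This proves part 3. \hfill$\square$

\end{document}
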